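\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\pfbox}{\mbox{QED}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Continuous modular ortholattices: Limit constructions
and quasi-equational theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
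\maketitle

\begin{abstract}
We construct a lattice quasi-identity which holds in all metric
completions of directed unions of finite dimensional geometries, over
arbitrary skew fields, but fails in the projection lattice of a
factor of type $II_1$. Thus, not every continuous geometry embeds into
one obtained by von Neumann's limit construction.
\end{abstract}

\section{Introduction}

The modular ortholattices (MOLs) of Birkhoff and von Neumann \cite{BVN}
are continuous geometries as soon as they are complete (Kaplansky
\cite{KAP}). Von Neumann had two sources of atomless examples. One
is the projection lattices of factors of type $II_1$. The other is a limit
construction \cite{NEU2}: form a directed union of finite dimensional
geometries, and complete it in the metric given by normalized dimension.
We call the result a {\em limit geometry}. Here we admit all
complemented modular lattices of finite height, all directed index sets,
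and all dimension preserving embeddings. In particular, the coordinate
skew fields are arbitrary and may change from one lattice to the next.

Herrmann and Roddy \cite{HR} noted that von Neumann's example lies in
the variety generated by the finite dimensional MOLs. In their final
section they asked to what extent abstract continuous MOLs can be
constructed from finite dimensional ones, and specifically whether they
belong to the quasivariety which the latter generate. As far as
identities are concerned, factors present no obstacle: by Herrmann
\cite{H10} their projection lattices lie in the variety generated by the
subspace ortholattices of the spaces $\mathbb{C}^n$.

For the quasivariety the answer is negative, and a short argument shows
this for von Neumann's example itself (Prop.~\ref{vn}). So metric
completion is a proper addition to the algebraic constructions. Our main
result is that it does not suffice either.

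\begin{theorem}\label{main}
There are a lattice quasi-identity $\phi$ and a factor of type $II_1$
with separable predual and projection lattice $P$ such that
\begin{itemize}
\item[(1)] $\phi$ holds in every limit geometry,
\item[(2)] $\phi$ fails in $P$.
\end{itemize}
Thus the continuous MOL $P$ has no lattice embedding into a limit
geometry, nor into a direct product of ultraproducts of limit geometries.
\end{theorem}
The quasi-identity comes from a group, and in terms of coordinates the
result reads as follows.

\begin{theorem}\label{ring}
There are a finitely presented group $Q$ and $g\neq 1$ in $Q$ with the
following property. If $R$ is a regular rank ring in which a directed
union of unital semisimple artinian subrings is dense, then every
homomorphism from $Q$ to the unit group of $R$ maps $g$ to $1$.
\end{theorem}
For limits of complex matrix rings, such a non-embedding result follows
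from the recent construction of groups which are not linear sofic over
$\mathbb{C}$ \cite{NLS}, and this covers even metric ultraproducts. The
point of the present results is that they hold for all skew fields of all
characteristics, where no trace or Hilbert--Schmidt norm is available.
Whether they extend to metric ultraproducts in this generality is left
open; see the last section.

The plan of the proof is borrowed from the incompatibility of property
(T) with hyperfiniteness (Connes and Jones \cite{CJ}): what nearly
commutes with the generators nearly commutes with everything, so the whole
algebra lies near a single finite dimensional subalgebra. Property (T) was
applied to subspaces of unitary representations by Lubotzky and Zelmanov
\cite{LZ}. Over skew fields we replace Hilbert space by the building of a
vector space and use harmonic maps, following Corlette \cite{COR}, Gromov
and Schoen \cite{GS}, Korevaar and Schoen \cite{KS1,KS2}, and Breiner,
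Dees and Mese \cite{BDM}. Enough commuting operators are supplied by
Cohn's embedding theorem \cite{COHN}, and the final count of dimensions is
done with the Borsuk--Ulam theorem.

For lattices and regular rings we refer to \cite{B67,G,NEU}, for CAT(0)
spaces, buildings, and ultralimits to \cite{BH,KL}.

\section{Limit geometries and their coordinates}

\subsection{Metric lattices}

We write $a+b$ and $ab$ for join and meet. A {\em dimension function} on
a bounded modular lattice is a strictly monotone real function with
$|0|=0$, $|1|=1$, and $|a+b|+|ab|=|a|+|b|$. It defines the metric
\[ \delta(a,b)=|a+b|-|ab| .\]
Join and meet are $1$-Lipschitz in each argument (\cite{B67} Ch.~X), so
all lattice terms are Lipschitz. A {\em limit geometry} is a modular
lattice with a dimension function, complete with respect to $\delta$, which
has a directed system $\mathcal F$ of complemented $0$-$1$-sublattices of
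finite height with dense union.

Each $F\in\mathcal F$ is a finite product of simple lattices $F^j$. Since
perspective atoms have equal dimension, on $F$ we have
$\delta=\sum_j w_j\delta_j$, where $w_j>0$, $\sum_j w_j=1$, and $\delta_j$
comes from the normalized height of $F^j$. A factor of height $\geq 4$ is
the subspace lattice $\Lat(V)$ of a vector space.

Vector spaces are nonzero finite dimensional right vector spaces over skew
fields. On $\Lat(V)$ we use $|U|=\dim U/\dim V$, and on $\End V$ the
normalized rank $\rk a=|\im a|$.

\subsection{Frames and quasi-identities}

A {\em frame} in a modular lattice consists of elements $a_1,\dots,a_4$,
independent over their meet $o$, and complements $a_{ij}=a_{ji}$ of $a_j$ in
$[o,a_i+a_j]$ such that $(a_{ij}+a_{jk})(a_i+a_k)=a_{ik}$ for distinct
$i,j,k$. It is {\em spanning} if $o=0$ and $\sum_i a_i=1$. Its
{\em coordinates} are the complements of $a_2$ in $[o,a_1+a_2]$. We use
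the following facts; the first three are from \cite{NEU}.
\begin{description}
\item[(1)] If the lattice is complemented and $o=0$, the coordinates form a
regular ring with unit $a_{12}$, whose lattice of principal right ideals is
isomorphic to $[0,a_1]$. The ring operations are given by lattice terms in
the arguments and the frame. For lattices of finite height the ring is
semisimple artinian.
\item[(2)] For a regular ring $R$, the lattice $\ov L(R^4)$ of finitely
generated submodules of $R^4$ has a spanning frame with coordinate ring $R$.
\item[(3)] For a frame in $\Lat(W)$ with $o=0$ there is an isomorphism
$\iota:a_1\to a_2$ such that $r\mapsto\{\xi-\iota r\xi\mid \xi\in a_1\}$ is
an isomorphism of $\End a_1$ onto the coordinate ring. The coordinates of
$r$ and $r'$ have distance $2\rank(r-r')/\dim W$.
\item[(4)] Frames are projective in the variety of modular lattices (Huhn
\cite{HUHN}, cf.\ Freese \cite{FR}). That is, there is a system of lattice
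terms whose values always form a frame and which leaves every frame fixed.
\end{description}
Let the group $G$ have a finite monoid presentation with generating set
$\Sigma$ and relations $w=1$ ($w\in\mathcal W$), and let $g\in G$ be given by
a word. Reading products in the coordinate ring, each word $w$ becomes a
lattice term $w(z)$ in frame variables and variables $z_s$, $s\in\Sigma$.
Let $\phi(G,g)$ be the quasi-identity
\begin{quote}
if the $a_i,a_{ij}$ form a spanning frame, the $z_s$ are coordinates, and
$w(z)=a_{12}$ for all $w\in\mathcal W$, then $g(z)=a_{12}$.
\end{quote}
It fails in a complemented modular lattice if and only if $g$ survives
under some homomorphism from $G$ to the unit group of the coordinate ring
of a spanning frame.

Von Neumann's example is the completion of the union of the
$\Lat(\R^{2^n})$. It is coordinatized by the rank completion $R_\infty$ of
the union of the real $2^n\times 2^n$ matrix rings, and it is isomorphic
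to $\ov L(R_\infty^4)$.

\begin{proposition}\label{vn}
Von Neumann's example does not belong to the quasivariety generated by the
complemented modular lattices of finite height.
\end{proposition}
{\em Proof.} Let $G$ be Houghton's group on three rays. It is an extension
of the finitary symmetric group on a countable set by $\Z^2$, hence
amenable, and it is finitely presented (Brown \cite{BRO}). Let $g$ be a
$3$-cycle.

Consider a homomorphism $G\to\GL(V)$ and a prime $p$ different from the
characteristic. A subgroup $E\cong(\Z/p)^m$ of $G$ decomposes $V$ into at
most $\dim V$ nonzero summands, each fixed pointwise by a subgroup of index
at most $p$. So $E$ does not act faithfully if $m>\dim V$. The finitary
alternating group is simple and contains such $E$, whence $g$ acts
trivially. By (1), $\phi(G,g)$ holds in all complemented modular lattices of
finite height.

On the other hand, countable amenable groups embed into the unit group of
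$R_\infty$ (cf.\ Elek \cite{EL}). Indeed, by Ornstein and Weiss \cite{OW}
they embed into the full group of the dyadic odometer, which is the
completion of the union of the symmetric groups of degree $2^n$ in the
normalized Hamming metric. For permutation matrices this metric agrees
with the rank metric up to a factor $2$. $\pfbox$

\subsection{Asymptotic representations}

Limits over $n$ are taken along a fixed free ultrafilter. An
{\em asymptotic representation} of $G$ consists of vector spaces $V_n$ over
skew fields $D_n$ and maps $x_n:\Sigma\to\GL(V_n)$ such that
\[ \lim\rk(x_n(w)-1)=0\quad\mbox{ for all } w\in\mathcal W .\]
It yields a homomorphism from $\Z G$ to the ring $\prod_n\End V_n$ modulo
the sequences of limit rank $0$. We write $x_n(a)$ for a sequence
representing the image of $a$.

Call the representation {\em $\vep$-artinian} if there are an integer
$\ell$, unital semisimple artinian subrings $S_n\subseteq\End V_n$ of
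length at most $\ell$ (as modules over themselves), and $y_n(s)\in S_n$ with
\[ \lim\rk(x_n(s)-y_n(s))\leq\vep\quad\mbox{ for all } s\in\Sigma .\]
No relation between $\ell$ and $\vep$ is required.

\begin{lemma}\label{red}
If $\phi(G,g)$ fails in a limit geometry, then there is $\alpha>0$ such
that, for every $\vep>0$, $G$ has an $\vep$-artinian asymptotic
representation with $\lim\rk(x_n(g)-1)\geq\alpha$.
\end{lemma}
{\em Proof.} By a {\em configuration} we mean a frame with $o=0$ together
with coordinates $z_s$, $s\in\Sigma$. The distance of two configurations is
the sum of the distances of corresponding entries. Fix a configuration
witnessing the failure and let $c=\delta(g(z),a_{12})>0$.

This configuration is a limit of configurations lying in members of
$\mathcal F$. To see this, approximate its entries in some $F\in\mathcal F$
and apply the terms of (4). We get a nearby frame in $F$, whose bottom $o$
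has small dimension. If $b\in F$ is a complement of $o$, then $u\mapsto ub$
is an isomorphism of $[o,1]$ onto $[0,b]$ which moves elements by $|o|$. So
we have a nearby frame $a'_i,a'_{ij}$ in $F$ with bottom $0$. If $u\in F$ is
near $z_s$, choose in $F$ a complement $u_1$ of $ua'_2$ in
$[0,u(a'_1+a'_2)]$ and a complement $u_2$ of $u_1+a'_2$ in $[0,a'_1+a'_2]$.
Then $u_1+u_2$ is a coordinate, and it is near $z_s$ since $|ua'_2|$ and
$|u_2|$ are small.

Let $\theta=c\vep/24$. Choose a {\em coarse} configuration in some
$F_0\in\mathcal F$ at distance less than $c\theta/8$ from the given one.
Since $\mathcal F$ is directed, we may choose {\em fine} configurations in
members $F_n\supseteq F_0$ which converge to the given one. Consider the
simple factors of $F_n$ with their weights $w_j$, for large $n$, and
evaluate words in the fine configuration. The mean of
$\delta_j(g(z),a_{12})$ exceeds $7c/8$, so this number is at least $c/2$ on
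factors of total weight more than $3c/8$. The mean $\mu_n$ of
$\sum_{w\in\mathcal W}\delta_j(w(z),a_{12})$ tends to $0$. By Markov's
inequality, this sum exceeds $8\mu_n/c$ on weight at most $c/8$, and the
distance of the coarse and fine configurations exceeds $\theta$ on weight
at most $c/8$.

Choose a factor with $\delta_j(g(z),a_{12})\geq c/2$ outside both
exceptional sets, and pass to the images of the two configurations. The
fine frame is nontrivial there, so the factor is some $\Lat(W)$. Let
$m=\dim W$, and mark the coarse configuration by a superscript $0$. By (3)
the coordinates give $x(s)\in\End a_1$ and $y(s)\in\End a_1^0$, and
\[ \rank(x(g)-1)\geq cm/4,\qquad
   \rank(x(w)-1)\leq 4\mu_nm/c\quad(w\in\mathcal W).\]
By (1), the $y(s)$ lie in a homomorphic image $S\subseteq\End a_1^0$ of the
coarse coordinate ring in $F_0$. Thus $S$ is semisimple, with length
bounded independently of $n$. For fixed $s$ write $x=x(s)$. Each of
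\[ \xi\in a_1^0,\quad x\xi\in a_1^0,\quad \iota x\xi\in a_2^0,\quad
   x\xi-\iota x\xi\in a_{12}^0,\quad \xi-\iota x\xi\in z_s^0 \]
defines a subspace of codimension at most $\theta m$ in $a_1$. Since
$a_1^0a_2^0=0$, together they imply $\iota^0x\xi=\iota x\xi=\iota^0y(s)\xi$,
that is, $x\xi=y(s)\xi$.

Put $V_n=a_1+a_1^0$. Extend the $x(s)$ by the identity on a complement of
$a_1$. Let $S_n$ be the product of $S$ with the prime field, the latter
acting on a complement of $a_1^0$ (if this is nonzero), and extend the
$y(s)$ by zero. As $a_1$ has codimension at most $\theta m$ in $V_n$ and
$cm/4\leq\dim V_n\leq m$, we obtain
\[ \rk(x(s)-y(s))\leq 24\theta/c=\vep,\qquad \rk(x(g)-1)\geq c/4,\qquad
   \rk(x(w)-1)\to 0 .\]
Finally, $\rk x(s)\to 1$ because $s$ is invertible in $G$. So the $x(s)$
become invertible after changes of rank tending to $0$. Take $\alpha=c/4$.
$\pfbox$

\section{Subspace lattices and buildings}

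\subsection{Filtrations}

A {\em filtration} of $V$ is a function $f:V\setminus\{0\}\to\R$ for which
all {\em level spaces} $f_\tau=\{0\}\cup\{\xi\mid f(\xi)\geq\tau\}$ are
subspaces. A basis is {\em adapted} to $f$ if each level space is spanned by
a subset of it. Any two filtrations have a common adapted basis
$b_1,\dots,b_N$, and
\[ \rho(f,f')^2=\frac1N\sum_{i=1}^N (f(b_i)-f'(b_i))^2 \]
defines a metric on the set $X(V)$ of filtrations. This space is the product
of a line with the Euclidean cone over the spherical building of $V$. So it
is a Euclidean building in the sense of \cite{KL}, in particular a complete
CAT(0) space. The filtrations with a given adapted basis form an
apartment, a convex copy of $\R^N$.

A subspace $U$ is represented by the filtration $1_U$ with value $1$ on $U$
and $0$ elsewhere. Computing in a common adapted basis, we get
$\rho(1_U,1_{U'})^2=\delta(U,U')$ and, for $f,f'$ with values in $[0,1]$,
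\begin{equation}\label{coarea}
 \rho(f,f')^2\leq\int_0^1\delta(f_\tau,f'_\tau)\,d\tau\leq\rho(f,f').
\end{equation}

\begin{lemma}\label{top}
Let $F$ be a $0$-$1$-sublattice of $\Lat(V)$ of height at most $\ell$, and
$X(F)$ the set of filtrations with all level spaces in $F$. Then $X(F)$ is
closed and convex, and every continuous map from the sphere $S^{2\ell+1}$ to
$X(F)$ identifies two antipodal points.
\end{lemma}
{\em Proof.} If $f'$ is sufficiently close to $f$, then each level space of
$f$ is one of $f'$. So $X(F)$ is closed. The level spaces of a point on the
segment from $f$ to $f'$ are sums of spaces $f_\sigma\cap f'_\tau$. So $X(F)$
is convex.

Let $K\subseteq X(F)$ be compact. Map each $f\in K$ to the decreasing list of
its values on an adapted basis. This map to $\R^N$ is continuous. Its image
lies in finitely many subspaces of dimension at most $\ell$, since $f$ takes
at most $\ell$ values. Its fibres are finite, since only finitely many
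distances occur between filtrations with a given list. By Hurewicz's theorem
on maps lowering dimension, $K$ has topological dimension at most $\ell$, so
it embeds into $\R^{2\ell+1}$ (\cite{HW} Chs.~V, VI). Now apply the
Borsuk--Ulam theorem. $\pfbox$

\subsection{Review of harmonic maps}

Let $\HH$ be the quaternionic hyperbolic plane, with sectional curvatures in
$[-4,-1]$. It has real dimension $8$ and Ricci curvature $-16$. Let
$\Omega\subseteq\HH$ be open and $(X,\rho)$ a complete CAT(0) space. We use
the following results.
\begin{description}
\item[(H1)] (\cite{KS1} \S\S1, 2.1--2.4.) A map $u:\Omega\to X$ of finite
energy has an integrable positive semidefinite symmetric tensor $h_u$, where
$h_u(Z,Z)$ is the squared speed of $u$ along the vector field $Z$. The energy
is the integral of $e_u=\tr h_u$, and it is lower semicontinuous under
$L^2$-convergence. Local minimizers are called {\em harmonic}. On a ball
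there is a unique minimizer with the boundary values of $u$. Harmonic maps
are locally Lipschitz, with bounds depending on the domain and the energy
but not on $X$. The squared distance of two harmonic maps is subharmonic.
\item[(H2)] (\cite{KS2} Thm.~3.11; for the formulation with ultralimits cf.\
\cite{BDM} \S2.) If harmonic maps $u_n$ from a ball to spaces $X_n$ have
bounded energies and pointwise limit $u$ in an ultralimit of the $X_n$, then
$u$ is harmonic, and $h_{u_n}\to h_u$ weakly along a subsequence.
\item[(H3)] If $X$ is a Euclidean building and $u$ is harmonic, then at each
point of $\Omega$ one of the following holds.
(a) The Lipschitz constant of $u$ on the ball of radius $r$ about the point
tends to $0$ with $r$.
(b) A neighbourhood of the point is mapped into a convex subspace
$\R^k\times Y$, where $Y$ is a point or a Euclidean building of smaller
dimension than $X$.
\end{description}
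In (H3), case (a) covers the points where $u$ is locally constant or has order
greater than one, by the monotonicity formula (\cite{GS} \S2). Case (b) is the
local product structure at points of order one. It is due to \cite{GS} for
locally finite buildings and to \cite{BDM} \S6 in general.

\subsection{A Bochner inequality}

We write the Bochner formula behind the superrigidity theorems of
\cite{COR,GS} as an inequality which is linear in $h_u$. In this form it
passes to limits of buildings of unbounded dimension.

\begin{lemma}\label{smooth}
There is a linear operator $\A$ from symmetric $2$-tensors on $\HH$ to vector
fields, given by contracting the covariant derivative with an invariant
tensor, such that every harmonic real function $u$ satisfies
\[ \dv\A(du\otimes du)\geq 8\,|\nabla u|^2 .\]
\end{lemma}
{\em Proof.} Let $J_1,J_2,J_3$ be a standard local basis of the quaternionic
structure. The tensor $\sum_aJ_a\otimes J_a$ is invariant and parallel. Put
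\[ B(Z,Z')=\nabla^2u(Z,Z')+\sum_{a=1}^3\nabla^2u(J_aZ,J_aZ') \]
and let $Y$ be the vector field dual to $B(\nabla u,\cdot)$. For
$h=du\otimes du$ we have
\[ 2\,u_{kl}\,u_j=\nabla_kh_{lj}+\nabla_lh_{kj}-\nabla_jh_{kl} ,\]
so $Y=\A h$ for an operator $\A$ of the required kind. Moreover,
\[ \dv Y=\langle B,\nabla^2u\rangle+(\dv B)(\nabla u).\]
The first summand is nonnegative, since $B/4$ is the orthogonal projection of
$\nabla^2u$ onto the forms invariant under the $J_a$. Next, $\dv B$ is a
curvature term, linear in $du$. For $\nabla^2u$ this follows from $\Delta u=0$,
and for the other three summands from the skew symmetry of the $J_a$, which
alternates two of the derivatives. As the isotropy group is transitive on
unit vectors, $(\dv B)(\nabla u)=\kappa|\nabla u|^2$ with a constant $\kappa$.

To find $\kappa$, take a Busemann function $b$. Its Hessian has eigenvalue $0$
on $\nabla b$, $2$ on the three vectors $J_a\nabla b$, and $1$ on the remaining
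four directions. So $u=\exp(-10b)$ is harmonic, and $\nabla^2u$ has the
eigenvalues $100u$, $-20u$, $-10u$ on these spaces. Hence $B$ is $40u$ times
the metric on the quaternionic line through $\nabla b$ and $-40u$ times the
metric on its orthogonal complement. This gives
\[ Y=-400u^2\nabla b,\quad \dv Y=4000u^2,\quad
   \langle B,\nabla^2u\rangle=3200u^2,\quad |\nabla u|^2=100u^2 ,\]
whence $\kappa=8$. $\pfbox$

\medskip\noindent
Let $\D$ be the formal adjoint of $\dv\A$. It is an invariant linear
differential operator from functions to symmetric $2$-tensors, and $\D1=0$.
Call a space {\em admissible} if it is a closed convex subset of an ultralimit
of Euclidean buildings. Their dimensions need not be bounded.

\begin{lemma}\label{boch}
If $X$ is admissible and $u$ is a harmonic map from a ball $\Omega$ to $X$,
then for all $\psi\geq0$ in $C_c^\infty(\Omega)$
\[ 8\int\psi\,e_u\leq\int\langle h_u,\D\psi\rangle .\]
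\end{lemma}
{\em Proof.} First let $X$ be a building, and write $h=h_u$, $e=e_u$. We adapt
the induction on $\dim X$ from \cite{GS} \S6. The claim, for all open $\Omega$,
is that $h\in W^{1,2}_{loc}$ and that there is $q\geq 0$ in $L^2_{loc}$ with
\begin{equation}\label{three}
 |\nabla h|\leq 2q\sqrt e,\qquad \Delta e\geq 2q^2-32e,\qquad
 \dv\A h\geq 8e ,
\end{equation}
the last two in the weak sense. For maps to $\R^k$ take $q=|\nabla^2u|$ and use
the classical Bochner formula and Lemma \ref{smooth}. For maps to a product,
the tensors $h$ add, and we add the functions $q^2$. So, by induction, the claim
holds on the open set $\Omega_1$ where (H3)(b) applies. (The local choices of
$q$ can be made to agree by taking $q=|\nabla h|/(2\sqrt e)$, and $q=0$ where
$e=0$.)

For $\sigma>0$ let $\chi=\min(1,\max(0,e/\sigma-1))$. By (H3)(a), $\chi$ vanishes
near $\Omega\setminus\Omega_1$, and $e=0$ almost everywhere on this set. Test
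the second inequality with $\psi^2\chi$. Since $\nabla e\cdot\nabla\chi\geq0$ and
$|\nabla e|\leq 6q\sqrt e$, we get
\[ 2\int\psi^2\chi q^2\leq 32\int\psi^2e+12\int\psi\chi|\nabla\psi|\,q\sqrt e
  \leq\int\psi^2\chi q^2+\int(32\psi^2+36|\nabla\psi|^2)\,e .\]
Letting $\sigma\to0$ shows that $q$, extended by $0$, is in $L^2_{loc}(\Omega)$.
Now $\nabla\chi$ vanishes outside $\{\sigma\leq e\leq2\sigma\}$, and there
$|\nabla\chi|\leq 9q/\sqrt\sigma$. Thus, as $\sigma\to0$,
\[ |h|\,|\nabla\chi|\to0\ \mbox{ in } L^2_{loc}(\Omega),\qquad
   |\nabla h|\,|\nabla\chi|\to0\ \mbox{ in } L^1_{loc}(\Omega).\]
By the first limit, $\chi h$ converges to $h$ in $W^{1,2}_{loc}(\Omega)$. By the
second, testing with $\psi\chi$ gives the weak inequalities on all of $\Omega$.
This proves (\ref{three}), and the lemma for buildings.

Since projection onto a closed convex set is $1$-Lipschitz, it remains to
consider an ultralimit $X$ of buildings $X_n$. Shrinking the ball, we may assume
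$u$ Lipschitz on its closure. Then $u$ is the pointwise limit of uniformly
Lipschitz maps $w_n$ to $X_n$. Namely, lift the values of $u$ on a maximal
$r$-separated set, take barycentres with respect to a partition of unity at
scale $r$, and let $r$ tend to $0$ slowly with $n$.

Let $u_n$ be harmonic with the boundary values of $w_n$. The energies are
bounded, and the functions $\rho(u_n,w_n)$ are bounded in $W_0^{1,2}(\Omega)$ and
locally uniformly Lipschitz. So $u'=\lim u_n$ exists, is harmonic by (H2), and
$\rho(u',u)\in W_0^{1,2}(\Omega)$. As $\rho(u',u)^2$ is subharmonic, $u'=u$. By
(H2) the inequality passes from the $u_n$ to $u$. $\pfbox$

\subsection{Fixed points and nearly invariant subspaces}

From now on, $\Gamma$ is a torsion free cocompact discrete subgroup of the
isometry group $\mathrm{PSp}(2,1)$ of $\HH$, with a finite monoid presentation
on a set $\Sigma$. The operator $\D$ descends to the closed manifold
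$M=\HH/\Gamma$. The letters $C$ and $c$ denote positive constants which depend
only on $\Gamma$ and $\Sigma$ and may vary from line to line.

\begin{lemma}\label{fix}
If $\Gamma$ acts isometrically on an admissible space $X$, then each $f\in X$
has distance at most $C\max_{s\in\Sigma}\rho(sf,f)$ from a fixed point.
\end{lemma}
{\em Proof.} Cover $M$ by finitely many small balls $\Omega_i$ with a
subordinate smooth partition of unity $\psi_i$. Let $u:\HH\to X$ be equivariant
with $E(u)=\int_Me_u$ finite. Let $u_i$ arise from $u$ by harmonic replacement
over $\Omega_i$, and put $\eta=\max_i(E(u)-E(u_i))$.

The speed of the midpoint map of $u$ and $u_i$ along a vector field is at most
the mean of their speeds, and its energy is at least $E(u_i)$. Hence, for each
orthonormal frame field $Z_1,\dots,Z_8$ on $\Omega_i$,
\[ \sum_k\int_{\Omega_i}\Bigl(\sqrt{h_u(Z_k,Z_k)}-
   \sqrt{h_{u_i}(Z_k,Z_k)}\Bigr)^2\leq 2\eta .\]
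By the Cauchy--Schwarz inequality and polarization,
$\int|h_u-h_{u_i}|\leq C\sqrt{\eta E(u)}$. So Lemma \ref{boch}, applied to $u_i$,
yields
\[ 8\int_M\psi_ie_u\leq\int_M\langle h_u,\D\psi_i\rangle+C\sqrt{\eta E(u)} .\]
Summing over $i$ and using $\D1=0$, we get $\eta\geq cE(u)$. Thus
$E(u_i)\leq(1-c)E(u)$ for some $i$. By Poincar\'e's inequality on $\Omega_i$, the
$L^2$-distance of $u$ and $u_i$ over $M$ is at most $C\sqrt{E(u)}$.

Iteration gives a Cauchy sequence whose limit lies within $C\sqrt{E(u)}$ of $u$
and has energy $0$. The limit is constant and equivariant, so its value is a
fixed point. To start the iteration, choose $\psi\geq0$ in $C_c^\infty(\HH)$ whose
$\Gamma$-translates have sum $1$, and let $u(z)$ be the barycentre of the points
$\gamma f$ with weights $\psi(\gamma^{-1}z)$. On a bounded fundamental domain, both
the Lipschitz constant of $u$ and its distance from $f$ are at most
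$C\max_s\rho(sf,f)$. $\pfbox$

\medskip\noindent
For operators we write $[t,a]=ta-at$. It is essential that the bound in the next
statement does not depend on $a$.

\begin{corollary}\label{comm}
There is a constant $C_0$ such that for every asymptotic representation
$(V_n,x_n)$ of $\Gamma$ and all $t_n\in\End V_n$ with
$\lim\rk[t_n,x_n(s)]\leq\vep$ for $s\in\Sigma$ one has
\[ \lim\rk[t_n,x_n(a)]\leq C_0\sqrt\vep\quad\mbox{ for all } a\in\Z\Gamma .\]
\end{corollary}
{\em Proof.} For an operator $a$ and a subspace $U$ let $\beta(a,U)=|aU+U|-|U|$.
This is subadditive under sums and products of operators, and
$\beta(a,U)\leq\beta(a,U')+\delta(U,U')$. For invertible $a$ we have
$\delta(aU,U)=2\beta(a,U)\leq2\rk(a-1)$.

Let $x_n(s)$ act diagonally on $V_n\oplus V_n$, and let $X$ be the ultralimit of
the sets of filtrations of $V_n\oplus V_n$ with values in $[0,1]$. This space is
admissible. The generators act on it by isometries, and by (\ref{coarea}) the
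defining relations act trivially. So $\Gamma$ acts on $X$.

The graph $U_n$ of $t_n$ satisfies $2\beta(x_n(a),U_n)=\rk[t_n,x_n(a)]$. Thus the
generators move the point $(1_{U_n})$ by at most $\sqrt\vep$, and Lemma \ref{fix}
gives a fixed point $(f^n)$ within $C\sqrt\vep$. By (\ref{coarea})
\[ \lim\int_0^1\delta(f^n_\tau,U_n)\,d\tau\leq C\sqrt\vep,\qquad
   \lim\int_0^1\sum_{s\in\Sigma}\beta(x_n(s),f^n_\tau)\,d\tau=0 .\]
Choose a level space $U'_n$ of $f^n$ at which both integrands are at most three
times their integrals. By subadditivity, $\lim\beta(x_n(a),U'_n)=0$ for all
$a\in\Z\Gamma$. Hence $\lim\beta(x_n(a),U_n)\leq3C\sqrt\vep$. $\pfbox$

\section{Quasi-equational theory}

\subsection{Commutants over skew fields}

Let $V$ be a vector space over $D$ and $S\subseteq\End V$ a unital semisimple
artinian subring of length at most $\ell$. Since $V$ is flat over $S$, the map
$I\mapsto IV$ is a lattice homomorphism on the right ideals of $S$. Its image
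\[ F(S)=\{fV\mid f=f^2\in S\} \]
is a $0$-$1$-sublattice of $\Lat(V)$ of height at most $\ell$. We show that the
commutant of $S$ detects the distance of a subspace from $F(S)$, once scalars
are extended. The argument with an element of maximal rank goes back to
Flanders \cite{FL}.

\begin{lemma}\label{dc}
For each subspace $U$ of $V$ there are $U_0\in F(S)$, a skew field
$D'\supseteq D$, and an endomorphism $t$ of $V'=V\otimes_DD'$ commuting with $S$
such that, with $U'=U\otimes_DD'$,
\[ \delta(U,U_0)\leq 2\,(|tU'+U'|-|U'|) .\]
\end{lemma}
{\em Proof.} Let $e\in\End V$ be an idempotent with image $U$. Among all $D'$
and all $t$ commuting with $S$, choose a pair for which the rank $r$ of
$b=(1-e)te$ is maximal. Then $r=\dim(tU'+U')/U'$. Let $p,q$ be idempotents of
$S'=\End V'$ with $\ker p=\im b$ and $\im q=\ker b$. We claim that
\begin{equation}\label{tens}
 p(1-e)\otimes eq=0\quad\mbox{ in } S'\otimes_SS' .
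\end{equation}
Write $S'$ as the ring of $N\times N$ matrices over $D'$. Then the $S'$-bimodule
$S'\otimes_SS'$ consists of the $N\times N$ matrices over a $D'$-bimodule. The
tensor ring of any bimodule over a skew field is a free ideal ring, and so
embeds into a skew field (Cohn \cite{COHN} Chs.~2 and 7). Thus we may consider
$S'\otimes_SS'$ as a sub-bimodule of the matrix ring over some skew field
$D''\supseteq D'$. The matrix $t'=1\otimes1$ commutes with $S$.

Suppose that (\ref{tens}) fails, that is, $pb'q\neq0$ for $b'=(1-e)t'e$. In bases
for which $b$ has an $r\times r$ identity block and zeros elsewhere, the
complementary diagonal block $b'_{22}$ of $b'$ is nonzero. Over the Laurent series
in a central variable $\lambda$, the Schur complement of the first block of
$b+\lambda b'$ is $\lambda b'_{22}+O(\lambda^2)\neq0$. So $t+\lambda t'$ gives rank
greater than $r$, a contradiction.

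The left annihilator of $eq$ in $S$ is $S(1-f)$ for some idempotent $f\in S$.
Then $eq=feq$, and the left $S$-module $Seq\cong Sf$ is a direct summand of $S'$.
Therefore (\ref{tens}) means $p(1-e)f=0$. Now $eqV'\subseteq U'\cap fV'$ has
codimension at most $r$ in $U'$. Also $(1-e)fV'\subseteq\im b$, so $U'\cap fV'$ has
codimension at most $r$ in $fV'$. Take $U_0=fV$. $\pfbox$

\subsection{The group}

For $p=2,3$ let $E_p$ be the union of the groups $(\Z/p)^m$, $m\geq1$, and $G_p$
its semidirect product with the union of the $\GL_m(\Z/p)$. Choose $g_p\neq1$ in
$E_p$, and let $g\neq1$ be the group commutator of $g_2$ and $g_3$ in the free
product $G_2*G_3$. This product is recursively presented, so it embeds into a
finitely presented group $K$ by Higman's theorem \cite{HIG}.

The group $\Gamma$ is non-elementary hyperbolic. By Olshanskii \cite{OL}, every
countable group embeds into a quotient of such a group. Embed $K$ into a
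quotient $Q'$ of $\Gamma$ and choose preimages in $\Gamma$ of the generators of $K$.
Let $Q$ arise from $\Gamma$ by imposing on these the finitely many relations of
$K$. Then $Q$ is finitely presented on $\Sigma$. The embedding of $K$ into $Q'$
factors through $Q$, so we may consider $K$ as a subgroup of $Q$.

The last step of the next proof is a lower bound for the width of a cube, in the
manner of Gromov \cite{GRO}.

\begin{proposition}\label{key}
There is a constant $C_1$ such that for all $\vep>0$ every $\vep$-artinian
asymptotic representation of $Q$ satisfies
\[ \lim\rk(x_n(g)-1)\leq C_1\sqrt\vep .\]
\end{proposition}
{\em Proof.} Let $S_n$ and $\ell$ be as in the definition, and suppose that the
limit is $\alpha>0$. Choose $p\in\{2,3\}$ different from the characteristic of
$D_n$ for almost all $n$ in the sense of the ultrafilter. Then the representation
extends to $\Z[1/p]Q$. Since $g$ is a product of a conjugate of $g_p$ and a
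conjugate of its inverse, $\lim\rk(x_n(g_p)-1)\geq\alpha/2$.

Let $I=\{\pm1\}^{2\ell+2}$. Choose $E=(\Z/p)^m\subseteq E_p$ containing $g_p$ and
having at least $\#I$ subgroups $T$ of index $p$. Write $\hat T$ and $\hat E$ for
the averages over these groups in $\Z[1/p]Q$. The elements $\hat T-\hat E$ are
orthogonal idempotents with sum $1-\hat E$. They are conjugate in $Q$, so they
have equal limit ranks. From $g_p-1=(g_p-1)(1-\hat E)$ we see that the sum of
these ranks is at least $\alpha/2$. Collecting at least half of the idempotents
into $\#I$ classes of equal size, we obtain orthogonal idempotents $e_\chi$,
$\chi\in I$, with
\[ \lim\rk x_n(e_\chi)\geq\frac{\alpha}{4\,\#I} .\]
Let $W^n_\chi$ be the space of vectors fixed by $x_n(e_\chi)$ and annihilated by
the $x_n(e_{\chi'})$, $\chi'\neq\chi$. These spaces are independent, and
$\lim\delta(W^n_\chi,\im x_n(e_\chi))=0$. For $A\subseteq I$ put
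$e_A=\sum_{\chi\in A}e_\chi$ and $W^n_A=\sum_{\chi\in A}W^n_\chi$. Then also
$\lim\delta(W^n_A,\im x_n(e_A))=0$.

Fix $A$ and apply Lemma \ref{dc} to $S_n$ and $U_n=\im x_n(e_A)$. Extension of
scalars preserves ranks, and the resulting $t_n$ commutes with $S_n$. Thus
$\lim\rk[t_n,x_n(s)]\leq2\vep$ for $s\in\Sigma$. The element $p^me_A$ lifts to
$\Z\Gamma$, so Cor.~\ref{comm} gives $\lim\rk[t_n,x_n(e_A)]\leq C_0\sqrt{2\vep}$.
Since $t_nU'_n\subseteq U'_n+\im[t_n,x_n(e_A)]$, we conclude that
\[ \lim\delta(W^n_A,F(S_n))\leq\eta,\qquad\mbox{ where }\eta=2C_0\sqrt{2\vep} .\]
There are only finitely many $A$. So we can fix one $n$, and drop it from the
notation, such that all $W_A$ are within $2\eta$ of $F=F(S_n)$ and
$|W_\chi|\geq\alpha/(5\,\#I)$ for all $\chi$.

Choose bases of the $W_\chi$ and extend their union to a basis of $V$. In the
corresponding apartment consider the cube of filtrations which take a constant
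value from $[0,1]$ on the basis of each $W_\chi$, and the value $0$ on the other
basis vectors. Its vertices are the $1_{W_A}$, and they lie within $\sqrt{2\eta}$
of $X(F)$. The distance from a convex set is a convex function, so the same holds
for the whole cube.

Let $\varphi(\tau)=\max(-1,\min(1,\tau))$. For a unit vector $v\in\R^{2\ell+2}$ let
$f^v$ be the point of the cube with value $(1+\varphi(\langle v,\chi\rangle))/2$ on
$W_\chi$. The mean of $\langle v,\chi\rangle^2$ over $I$ is $1$, and that of
$\langle v,\chi\rangle^4$ is at most $3$. As $\varphi(\tau)^2\geq\tau^2-\tau^4/4$,
\[ \rho(f^v,f^{-v})^2=\sum_{\chi\in I}|W_\chi|\,\varphi(\langle v,\chi\rangle)^2
   \geq\frac\alpha{20} .\]
The nearest point projection onto $X(F)$ is continuous. By Lemma \ref{top}, there
is $v$ such that $f^v$ and $f^{-v}$ have the same projection. For this $v$ we have
$\rho(f^v,f^{-v})\leq2\sqrt{2\eta}$. Hence $\alpha\leq160\eta=320\,C_0\sqrt{2\vep}$.
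$\pfbox$

\subsection{The quasi-identity}

{\em Proof of Thm.}~\ref{main}. Let $\phi=\phi(Q,g)$. If $\phi$ failed in a limit
geometry, then Lemma \ref{red} and Prop.~\ref{key} would give $\alpha>0$ with
$\alpha\leq C_1\sqrt\vep$ for all $\vep>0$. This proves (1).

The free product $Q*\Z$ is countable and its nontrivial conjugacy classes are
infinite. So its group von Neumann algebra is a factor of type $II_1$ with
separable predual, and so is the algebra of $4\times4$ matrices over it. Let $P$
be the projection lattice of the latter. By Murray and von Neumann,
$P\cong\ov L(R^4)$, where $R$ is the regular ring of operators affiliated with the
group von Neumann algebra (cf.\ \cite{NEU}). The unit group of $R$ contains $Q$,
and $g\neq1$. Thus $\phi$ fails in $P$.

The last assertion follows since quasi-identities are preserved by sublattices,
products, and ultraproducts. Here embeddings need not preserve the bounds. Indeed,
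a nontrivial interval $[a,b]$ presents nothing new: the proof of Lemma \ref{red}
does not use $\sum_ia_i=1$, and in a limit geometry, which is complemented
\cite{NEU2}, the interval is isomorphic to one with bottom $0$. $\pfbox$

\medskip\noindent
{\em Proof of Thm.}~\ref{ring}. The rank function of $R$ extends to its matrix
rings (\cite{G} Ch.~16) and gives a dimension function on $\ov L(R^4)$. Each of the
given subrings $S$ yields a complemented $0$-$1$-sublattice isomorphic to
$\ov L(S^4)$, of finite height. The union of these is dense, since the distance
between the images of two matrices is at most twice the normalized rank of their
difference. So the completion of $\ov L(R^4)$ is a limit geometry, and $\phi(Q,g)$
holds in $\ov L(R^4)$. $\pfbox$

\section{Discussion}

By Prop.~\ref{vn} and Thm.~\ref{main}, the finite dimensional MOLs, the MOLs which
are limit geometries, and the continuous MOLs generate three different
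quasivarieties. Both separating quasi-identities are in the language of lattices.
By \cite{H10} the lattice $P$ is proatomic in the sense of \cite{HR}. So it can be
built from finite dimensional MOLs, but homomorphic images are needed for this,
even when all limit geometries are supplied as starting material.

Directedness enters the proof only in Lemma \ref{red}, where one coarse lattice is
contained in all the fine ones. A metric ultraproduct of finite dimensional
geometries provides the fine approximations without the coarse one, and our
argument does not apply to it. Over the complex numbers this case is settled by
\cite{NLS}.

\begin{problem}
Does every irreducible continuous geometry embed into a metric ultraproduct of
finite dimensional projective geometries over skew fields? Does $P$?
\end{problem}
Conversely, the fine approximations serve only to make the space in
Cor.~\ref{comm} admissible. One could do without them if that corollary held for
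representations in arbitrary regular rank rings.

\begin{problem}
Can $P$ be embedded into a continuous geometry in which every finite subset is
arbitrarily close to a complemented sublattice of finite height?
\end{problem}
The factor in Thm.~\ref{main} is far from hyperfinite. However, hyperfiniteness
means approximation in the trace norm, which is much weaker than approximation in
rank. So the following is not decided by the definitions.

\begin{problem}
Does the projection lattice of the hyperfinite factor of type $II_1$ embed into a
limit geometry?
\end{problem}

\end{document}
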